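\documentclass{amsproc}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\udim}{\overline{\dim}}
\newcommand{\ldim}{\underline{\dim}}
\newcommand{\uN}{\overline{N}}
\newcommand{\lN}{\underline{N}}
\newcommand{\Prob}{\mathcal{P}}

\begin{document}

\title[Dimensions of random complementary sets]{Assouad-like dimensions of
random complementary sets: the critical window and the lower spectrum}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Arrange gaps of lengths $a_1\geq a_2\geq\cdots$, with sum $1$, in a uniformly
random order in $[0,1]$. We find the almost sure upper and lower
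$\Phi$-dimensions of the remaining set for every dimension function $\Phi$
when $a$ is level comparable. For the upper dimension it is enough that $a$ be
doubling. This settles the case $\Phi\sim\log|\log x|/|\log x|$, left open by
Garc\'ia, Hare and Mendivil. It also corrects their statement on lower
dimensions for large $\Phi$: the lower quasi-Assouad dimension is almost surely
zero for every sequence $a$.
\end{abstract}

\maketitle

\section{Introduction}

The upper and lower Assouad dimensions describe the thickest and thinnest parts
of a set, by counting the balls of radius $r$ needed to cover a window of radius
$R$. Keeping $r$ and $R$ apart leads to the quasi-Assouad dimensions
\cite{CDW,LX} and to the spectra of Fraser and Yu \cite{FY}. The
$\Phi$-dimensions of Garc\'ia, Hare and Mendivil \cite{GHMPhi}, in which one
requires $r\leq R^{1+\Phi(R)}$, provide a common framework for these notions.
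They are reviewed in Section \ref{sec:background}.

Let $a=(a_j)$ be a positive, non-increasing sequence with sum $1$. Deleting
disjoint open intervals of lengths $a_j$ from $[0,1]$ leaves a
\emph{complementary set} of $a$. The family $\mathcal{C}_a$ of all such sets has
a distinguished member, the Cantor set $C_a$. Besicovitch and Taylor \cite{BT}
found the Hausdorff dimensions that occur in $\mathcal{C}_a$, and the Assouad and
$\Phi$-dimensions were treated in \cite{GHMA,GHMPhi}. A recent account is the
survey \cite{ACM}.

Hawkes \cite{Haw} introduced the random member $E$ of $\mathcal{C}_a$ in which
the gaps appear in a uniformly random order. Its $\Phi$-dimensions are the
subject of \cite{GHM}, where $a$ is assumed to be level comparable (Definition
\ref{def:level}). Put $\Psi(x)=\log|\log x|/|\log x|$. The main theorem of
\cite{GHM} states that the upper and lower $\Phi$-dimensions of $E$ are almost
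surely $1$ and $0$ if $\Phi\ll\Psi$, and are those of $C_a$ if $\Phi\gg\Psi$. The
remaining cases, including $\Phi=\Psi$, are posed as a problem in
\cite[Remark 5.7]{GHM}. The same dichotomy, with the critical regime still
missing, is recorded in \cite[Theorem 3.23]{ACM}.

We compute both dimensions for all $\Phi$. The answers involve
\[
K(r)=\sum_j\min(a_j/r,1),\qquad \nu(r)=\#\{j:a_j>r\},\qquad
R^{*}=\frac{R}{|\log R|}.
\]
Up to constants, $K(r)$ is the number of balls of radius $r$ needed to cover any
member of $\mathcal{C}_a$. The following theorem collects the main results of
Sections \ref{sec:upper} and \ref{sec:lower}.

\begin{theorem*}
For a.e. $E\in\mathcal{C}_a$, the following hold simultaneously for all
dimension functions $\Phi$.

(i) If $a$ is doubling, then
\[
\udim_\Phi E=\limsup_{R\to0}\ \sup_{r\leq\min(R^{1+\Phi(R)},R^*)}
\frac{\log\bigl(|\log R|\,K(r)/K(R^*)\bigr)}{\log(R/r)}.
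\]

(ii) If $a$ is level comparable, then $\ldim_\Phi E=0$ when
$\liminf_{x\to0}\Phi(x)=0$, and otherwise
\[
\ldim_\Phi E=\liminf_{R\to0}\ \inf_{r\leq R^{1+\Phi(R)}}
\frac{\log^{+}\bigl(K(r)/K(R)^2\bigr)}{\log(R/r)}.
\]

(iii) Let $a$ be arbitrary. If $\Phi\gg\Psi$, then
$\udim_\Phi E=\udim_\Phi C_a$. If $\Phi$ has a limit in $[0,\infty]$ at $0$, then
the conclusion of (ii) holds with $K(R)^2$ replaced by $\max(K(R),\nu(R)^2)$.
\end{theorem*}

Part (i) comes from an estimate for the largest local covering number that is
sharp up to constants at all small scales (Theorem \ref{thm:upper}). It shows
that, for every level comparable $a$, we have $\udim_\Phi E=1$ exactly when
$\liminf\Phi/\Psi\leq1$. In particular, $\udim_\Psi E=1$. If $\Phi/\Psi$ tends to
a finite limit greater than $1$, then $\udim_\Phi E$ lies strictly between
$\udim_\Phi C_a$ and $1$. For regular sequences, such as that of the middle-third
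Cantor set, the formulas become explicit.

\begin{corollary}\label{cor:intro}
Suppose $a_j\sim j^{-1/d}$ with $0<d<1$. Put $c=\liminf_{x\to0}\Phi(x)/\Psi(x)$
and $p=\liminf_{x\to0}\Phi(x)$. Then for a.e. $E\in\mathcal{C}_a$,
\[
\udim_\Phi E=\min\Bigl(1,\ d+\frac{1-d}{c}\Bigr),\qquad
\ldim_\Phi E=d\,\max\Bigl(0,\ 1-\frac1p\Bigr),
\]
where $1/0=\infty$ and $1/\infty=0$.
\end{corollary}

Thus the lower dimension changes its behaviour when $\Phi$ is of constant size,
far above $\Psi$. Three of the four assertions in the main theorem of \cite{GHM}
are special cases of our theorem, and our proofs do not depend on them. The
fourth, that $\ldim_\Phi E=\ldim_\Phi C_a$ whenever $\Phi\gg\Psi$, is false. For
level comparable $a$ it fails for every bounded $\Phi$ (Corollary
\ref{cor:lowerstrict}). Remark \ref{rem:error} gives a short independent
counterexample and locates the error.

The proofs use the uniform random variables that order the gaps. A single
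concentration estimate reduces both problems to the spacings between the first
$n$ of these variables. The longest spacing, of size about $(\log n)/n$, produces
the thickest parts of $E$. The shortest, of size about $n^{-2}$, produces the
thinnest.

There are precedents in other models. The threshold $\Psi$ also occurs for
Galton--Watson trees \cite{Tro}, and Banaji, Rutar and Troscheit \cite{BRT}
resolved the critical window for the upper dimension of those trees and of
Mandelbrot percolation. Their formula, like ours, is affine in $1/c$ until it
saturates. The quantity $|\log R|/K(R^*)$ is modelled on the uniform lower
functions for subordinators found by Hawkes \cite{Haw71} and by Fristedt and
Pruitt \cite{FP}. The square in (ii) is the counterpart of the thin points of
stable occupation measure studied by Hu and Taylor \cite{HT}. No result from
these papers is needed below.

\section{Background}\label{sec:background}

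\subsection{Definition and examples of $\Phi$-dimensions}

All balls are closed, and $N_r(F)$ is the smallest cardinality of a cover of $F$
by balls of radius $r$. For a non-empty compact set $E\subseteq\mathbb{R}$, write
\[
\uN_E(R,r)=\sup_{x\in E}N_r(B(x,R)\cap E),\qquad
\lN_E(R,r)=\inf_{x\in E}N_r(B(x,R)\cap E).
\]

\begin{definition}
A \textbf{dimension function} is a map $\Phi:(0,1)\to[0,\infty)$ for which
$R\mapsto R^{1+\Phi(R)}$ is non-decreasing. A pair $(R,r)$ is
\textbf{admissible} if $0<r\leq R^{1+\Phi(R)}$.

The \textbf{upper $\Phi$-dimension} $\udim_\Phi E$ is the infimum of those
$\alpha$ for which there is $C>0$ with $\uN_E(R,r)\leq C(R/r)^\alpha$ for all
admissible pairs with $R$ small. The \textbf{lower $\Phi$-dimension}
$\ldim_\Phi E$ is the supremum of those $\alpha$ for which there is $C>0$ with
$\lN_E(R,r)\geq C(R/r)^\alpha$ for all admissible pairs with $R$ small.
\end{definition}

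In \cite{GHM} the lower dimension is printed with a supremum over $x$, but the
proofs there use the infimum, as does \cite{ACM}. Only the values of $\Phi$ near
$0$ matter. Taking $\Phi=0$ gives the Assouad dimensions $\dim_A$ and $\dim_L$.
Taking $\Phi$ to be a constant $\delta$ and letting $\delta\to0$ gives the
quasi-Assouad dimensions $\dim_{qA}$ and $\dim_{qL}$.

\subsection{Basic properties of $\Phi$-dimensions}

The definition gives
$0\leq\dim_LE\leq\ldim_\Phi E$ and $\udim_\Phi E\leq\dim_AE\leq1$. Along any
sequence of admissible pairs with $R\to0$ and $R/r\to\infty$, it also gives
\begin{equation}\label{eq:seq}
\udim_\Phi E\geq\limsup\frac{\log\uN_E(R,r)}{\log(R/r)},\qquad
\ldim_\Phi E\leq\liminf\frac{\log\lN_E(R,r)}{\log(R/r)}.
\end{equation}
If $\Phi(R)|\log R|\to\infty$, multiplicative constants play no role, and
\begin{equation}\label{eq:lim}
\begin{split}
\udim_\Phi E&=\limsup_{R\to0}\sup_{r\leq R^{1+\Phi(R)}}
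\frac{\log\uN_E(R,r)}{\log(R/r)},\\
\ldim_\Phi E&=\liminf_{R\to0}\inf_{r\leq R^{1+\Phi(R)}}
\frac{\log\lN_E(R,r)}{\log(R/r)}.
\end{split}
\end{equation}

\begin{notation}
Logarithms are natural, $\log^+=\max(\log,0)$ and $\ell(x)=|\log x|$. Thus
$R^*=R/\ell(R)=R^{1+\Psi(R)}$. By $f\lesssim g$ we mean that $f/g$ is bounded, by
$f\sim g$ that $f\lesssim g\lesssim f$, and by $f\ll g$ that $f/g\to0$. Limits of
dimension functions are taken at $0$. The symbol $o(\cdot)$ refers to $R\to0$ and
is uniform in $r$.
\end{notation}

\section{Complementary sets and the random model}

\subsection{Complementary sets and the associated Cantor set}

Throughout, $a$ is positive and non-increasing, with sum $1$. Every
$E\in\mathcal{C}_a$ is compact, has Lebesgue measure zero and contains $0$ and
$1$. The \textbf{Cantor set} $C_a$ is built from $[0,1]$, the interval of step
$0$, by removing a gap of length $a_{2^k+j-1}$ from the $j$th of the $2^k$
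intervals of step $k$. The average length of these intervals is
$s_k=2^{-k}\sum_{j\geq2^k}a_j$.

\begin{definition}\label{def:level}
The sequence $a$ is \textbf{doubling} if $a_j\leq\kappa a_{2j}$ for some $\kappa$
and all $j$. It is \textbf{level comparable} if, in addition,
$s_{k+1}\leq\lambda s_k$ for some $\lambda<1/2$ and all $k$.
\end{definition}

The function $K$ is continuous and strictly decreasing, with $K(1)=1$ and
$K(r)\to\infty$ as $r\to0$. Also,
$rK(r)=\sum_j\min(a_j,r)=\int_0^r\nu(t)\,dt$ is non-decreasing, is at most $1$,
and tends to $0$ with $r$. Hence
\begin{equation}\label{eq:K}
\nu(R)\leq K(R)\leq\frac1R,\qquad 1\leq\frac{K(r)}{K(R)}\leq\frac Rr
\qquad(0<r\leq R).
\end{equation}

\begin{lemma}\label{lem:seq}
(i) If $a$ is doubling, then $K(r/\kappa)\geq2K(r)$. Consequently there is
$\beta>0$ such that $K(r)/K(R)\gtrsim(R/r)^\beta$ for $r\leq R$, and
$K(r)\geq r^{-\beta}$ for small $r$.

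(ii) If $a$ is level comparable, then $\nu(R)\sim K(R)$ for small $R$, and there
is $\gamma<1$ such that $K(r)/K(R)\leq(R/r)^\gamma$ for small $R$ and $r\leq R$.

(iii) For every $a$, there are arbitrarily small $R$ with
$\nu(R)\geq K(R)/\ell(R)^2$.
\end{lemma}

\begin{proof}
Since $a_{2j-1}\geq a_{2j}\geq a_j/\kappa$, the $j$th term of $K(r)$ is at most
each of the terms $2j-1$ and $2j$ of $K(r/\kappa)$. This proves (i), with any
positive $\beta<\log2/\log\kappa$.

For (ii), note that $(1-2\lambda)s_k\leq s_k-2s_{k+1}\leq a_{2^k}$. If
$2^{k-1}\leq\nu(R)<2^{k}$, then $a_{2^{k}}\leq R$ and therefore
\[
K(R)\leq2^{k}\Bigl(1+\frac{s_{k}}{R}\Bigr)
\leq2\nu(R)\Bigl(1+\frac1{1-2\lambda}\Bigr).
\]
The rest of (ii) follows from the identity
\[
\log\frac{RK(R)}{rK(r)}=\int_r^R\frac{\nu(t)}{K(t)}\,\frac{dt}{t}.
\]
The left side tends to infinity as $r\to0$, while
$\int_0^{1/2}dt/(t\,\ell(t)^2)$ is finite. This gives (iii).
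\end{proof}

\subsection{Dimensional properties of complementary sets}

The next two lemmas are standard in substance; compare \cite[Chapter 3]{Fal} and
\cite{GHMPhi}. We include proofs since we need them with no assumption on $a$.

\begin{lemma}\label{lem:cover}
Let $E\in\mathcal{C}_a$, let $y\leq z$ be points of $E$, and let $Z$ be the sum
of $\min(a_j/r,1)$ over the gaps contained in $[y,z]$. Then
\[
\tfrac14(1+Z)\leq N_r(E\cap[y,z])\leq1+Z,
\]
and the upper bound holds with balls centred in $E$. In particular,
$K(r)/4\leq N_r(E)\leq2K(r)$ for $r\leq1$.
\end{lemma}

\begin{proof}
The $\delta$-neighbourhood of $F=E\cap[y,z]$ has measure
$2\delta+\sum\min(a_j,2\delta)$, the sum being over the same gaps. For $\delta=r$
this is at least $r(1+Z)$ and at most $4rN_r(F)$. For $\delta=r/2$ it equals
$r(1+Z)$. Hence a maximal subset of $F$ with mutual distances greater than $r$
has at most $1+Z$ points, and the balls of radius $r$ about them cover $F$.
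\end{proof}

\begin{lemma}\label{lem:cantor}
For every $a$, every $E\in\mathcal{C}_a$ and $0<r\leq R\leq s_2$,
\[
\lN_E(R,r)\lesssim\frac{K(r)}{K(R)}\lesssim\uN_E(R,r).
\]
If $E=C_a$, the three quantities are comparable.
\end{lemma}

\begin{proof}
Covering $E$ by at most $2K(R)$ balls of radius $R$ centred in $E$ gives
$K(r)/4\leq2K(R)\uN_E(R,r)$. A maximal subset of $E$ with mutual distances
greater than $4R$ has at least $N_{4R}(E)\geq K(R)/16$ points. No ball of radius
$r$ meets two of the balls of radius $R$ about these points, so
$K(R)\lN_E(R,r)/16\leq2K(r)$.

Now let $E=C_a$. For each $i\geq0$, an interval of step $k\geq1$ contains $2^i$
gaps with indices in $[2^{k+i},2^{k+i+1})$. Compare these with the preceding and
following dyadic blocks of indices. For non-decreasing $f\geq0$, we find that the
sum of $f(a_j)$ over the gaps in the interval lies between $W_{k+1}$ and
$W_{k-1}$, where $W_k=2^{-k}\sum_{j\geq2^k}f(a_j)$. With $f(t)=t$, the length of
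the interval lies between $s_{k+1}$ and $s_{k-1}$. With $f(t)=\min(t/r,1)$ we
have $2^{-k}K(r)-1\leq W_k\leq2^{-k}K(r)$. By Lemma \ref{lem:cover}, the part of
$C_a$ in the interval has covering number comparable to $1+2^{-k}K(r)$.

Next, $2^k\leq K(s_k)\leq2^{k+1}$. The upper bound follows by splitting the sum
at $j=2^k$. For the lower bound, either $a_{2^k}\geq s_k$ and the first $2^k$
terms equal $1$, or else the terms with $j\geq2^k$ add up to $2^k$.

Finally, if $s_{k+1}<R\leq s_k$ and $x\in C_a$, then $B(x,R)$ contains an
interval of step $k+2$ and meets at most four intervals of step $k-1$. Since
$K(R)\sim2^k$, the result follows.
\end{proof}

So the $\Phi$-dimensions of $C_a$ can be computed with $K(r)/K(R)$ in place of
the covering numbers. By Lemma \ref{lem:seq}, $\dim_LC_a>0$ if $a$ is doubling,
and $\dim_AC_a<1$ if $a$ is level comparable.

\subsection{The random model}

Let $\omega_1,\omega_2,\dots$ be independent and uniform on $(0,1)$. Almost
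surely they are distinct and none is a dyadic rational. Following \cite{Haw}, put
\[
J_j=\Bigl(\sum_{\omega_i<\omega_j}a_i,\ \sum_{\omega_i\leq\omega_j}a_i\Bigr),
\qquad E=[0,1]\setminus\bigcup_jJ_j.
\]
Any $n$ given gaps appear in each possible order with probability $1/n!$. This
is the property that defines the probability measure in
\cite[Section 3.3]{GHM}, and ``a.e. $E\in\mathcal{C}_a$'' refers to this measure.

For an interval $I\subseteq[0,1]$ of any type, of length $|I|$, define
\[
\mu(I)=\sum_{\omega_j\in I}a_j,\qquad
Z_r(I)=\sum_{\omega_j\in I}\min(a_j/r,1).
\]
Let $\Lambda(I)$ be the closed interval of length $\mu(I)$ whose left endpoint is
the sum of those $a_j$ with $\omega_j$ to the left of $I$, and let
$E(I)=E\cap\Lambda(I)$. The endpoints of $\Lambda(I)$ belong to $E$, and
$J_j\subseteq\Lambda(I)$ exactly when $\omega_j\in I$. Thus
\begin{equation}\label{eq:EI}
\tfrac14(1+Z_r(I))\leq N_r(E(I))\leq1+Z_r(I).
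\end{equation}
If $I$ is partitioned into finitely many intervals, the corresponding sets
$\Lambda$ cover $\Lambda(I)$. Conversely, the gaps between two points $y<z$ of
$E$ are those with $\omega_j$ in some interval $I$, and then $\mu(I)=z-y$.

We need two probabilistic facts. The first controls all intervals at once.

\begin{lemma}\label{lem:conc}
Almost surely, for all small $r$ and all intervals $I\subseteq[0,1]$,
\[
\tfrac14|I|K(r)-4\log K(r)\leq Z_r(I)\leq4|I|K(r)+4\log K(r).
\]
\end{lemma}

\begin{proof}
Let $Z$ be a sum of independent random variables with values in $[0,1]$, and let
$m$ be its mean. By convexity,
$\mathbb{E}e^{Z}\leq e^{(e-1)m}\leq e^{2m}$ and
$\mathbb{E}e^{-Z}\leq e^{-(1-1/e)m}\leq e^{-m/2}$. So each of the events
$\{Z\geq2m+y\}$ and $\{Z\leq m/2-y\}$ has probability at most $e^{-y}$.

Define $r_k$ by $K(r_k)=2^k$. Apply these bounds with $y=2k$ to $Z_{r_k}(I)$,
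which has mean $2^k|I|$, for each of the at most $4^k$ closed intervals $I$ with
endpoints in $2^{-k}\mathbb{Z}\cap[0,1]$. Since $\sum4^ke^{-2k}<\infty$, almost
surely none of the events occurs for large $k$. An arbitrary interval $I$ can be
approximated from inside and outside by such intervals (the inner one possibly
empty), with an error of at most $2^{1-k}$ in length. Hence
\[
2^{k-1}|I|-2k-1\leq Z_{r_k}(I)\leq2^{k+1}|I|+2k+4.
\]
If $r_{k+1}\leq r\leq r_k$, then $Z_{r_k}\leq Z_r\leq Z_{r_{k+1}}$ and
$2^k\leq K(r)\leq2^{k+1}$. As $2k+6\leq4k\log2$ for large $k$, the lemma follows.
\end{proof}

The points $\omega_1,\dots,\omega_n$ cut $(0,1)$ into $n+1$ open intervals, the
\textbf{spacings of order $n$}. The sets $\Lambda(I)$, for these spacings $I$, are
the components of $[0,1]\setminus(J_1\cup\dots\cup J_n)$. The second fact is
classical, and much sharper versions are in \cite{Dev1,Dev2}.

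\begin{lemma}\label{lem:spacing}
Let $\Delta_n$ and $\delta_n$ be the lengths of the longest and shortest spacings
of order $n$. Almost surely, for all large $n$,
\[
\Delta_n\geq\frac{\log n}{8n}\qquad\text{and}\qquad
\frac1{n^2(\log n)^3}\leq\delta_n\leq\frac{2\log n}{n^2}.
\]
\end{lemma}

\begin{proof}
Fix $M=\lfloor1/t\rfloor$ disjoint intervals of length $t=(\log n)/(4n)$. Each
misses $\omega_1,\dots,\omega_n$ with probability $q=(1-t)^n\geq n^{-1/2}$, and
two of them do so with probability $(1-2t)^n\leq q^2$. By Chebyshev's inequality,
$\Prob(\Delta_n<t)\leq1/(Mq)\lesssim n^{-1/2}\log n$. This is summable along
$n=2^k$. The Borel--Cantelli lemma and the monotonicity of $\Delta_n$ give the
first claim.

The vector of lengths of the spacings is uniform on a simplex, so
$\Prob(\delta_n>t)=(1-(n+1)t)^n$ for $0\leq t\leq1/(n+1)$. Hence
$\Prob(\delta_n>2n^{-2}\log n)\leq n^{-2}$ and
$\Prob(\delta_{2^k}\leq4^{-k}k^{-2})\leq2k^{-2}$. Apply the Borel--Cantelli lemma
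again and use the monotonicity of $\delta_n$.
\end{proof}

From now on we fix an outcome for which Lemmas \ref{lem:conc} and
\ref{lem:spacing} hold. The remaining proofs are deterministic, so the
exceptional null set does not depend on $\Phi$. The meaning of ``small $R$'' may
depend on the outcome.

\section{Almost sure upper dimensions}\label{sec:upper}

\subsection{Upper dimensions for ``large'' $\Phi$}

No assumption on $a$ is made in this subsection.

\begin{lemma}\label{lem:thickupper}
For a.e. $E\in\mathcal{C}_a$, all small $R$ and all $r\leq R^*$,
\[
\uN_E(R,r)\lesssim\ell(R)\frac{K(r)}{K(R^*)}.
\]
\end{lemma}

\begin{proof}
Put $L=\ell(R)$ and $Q=K(r)/K(R^*)\geq1$. For small $R$, \eqref{eq:K} gives
$\log K(R^*)\leq2L$, and so $\log K(r)\leq2L+Q\leq3LQ$.

Let $x\in E$. The gaps between the extreme points of $B(x,R)\cap E$ correspond to
an interval $I$, possibly empty, with $\mu(I)\leq2R$. Then
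$Z_{R^*}(I)\leq\mu(I)/R^*\leq2L$. The lower bound in Lemma \ref{lem:conc}, at
scale $R^*$, forces $|I|K(R^*)\leq40L$. The upper bound, at scale $r$, now gives
\[
N_r(B(x,R)\cap E)\leq1+Z_r(I)\leq1+160LQ+12LQ.\qedhere
\]
\end{proof}

\begin{theorem}\label{thm:upperlarge}
Let $a$ be any sequence. For a.e. $E\in\mathcal{C}_a$ we have
$\udim_\Phi E=\udim_\Phi C_a$ whenever $\Phi\gg\Psi$.
\end{theorem}

Taking $\Phi$ constant, we obtain the following.

\begin{corollary}
For every $a$ and a.e. $E\in\mathcal{C}_a$, $\dim_{qA}E=\dim_{qA}C_a$.
\end{corollary}

\begin{proof}[Proof of Theorem \ref{thm:upperlarge}]
Admissible pairs with $R$ small satisfy $r\leq R^*$ and
$\log\ell(R)=o(\log(R/r))$. Since $K(R^*)\geq K(R)$, Lemmas \ref{lem:cantor} and
\ref{lem:thickupper} give
\[
\uN_{C_a}(R,r)\lesssim\uN_E(R,r)\lesssim\ell(R)\,\uN_{C_a}(R,r).
\]
Now use \eqref{eq:lim}.
\end{proof}

\subsection{Upper dimensions for ``small'' and critical $\Phi$}

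For doubling sequences Lemma \ref{lem:thickupper} is sharp, and this determines
all the upper $\Phi$-dimensions.

\begin{theorem}\label{thm:upper}
Let $a$ be doubling. For a.e. $E\in\mathcal{C}_a$ and all small $R$,
\begin{equation}\label{eq:sharp}
\uN_E(R,r)\sim
\begin{cases}
R/r&\text{if }R^*\leq r\leq R,\\[2pt]
\ell(R)K(r)/K(R^*)&\text{if }r\leq R^*,
\end{cases}
\end{equation}
with constants depending only on $a$. Consequently, for every dimension function
$\Phi$,
\begin{equation}\label{eq:upper}
\udim_\Phi E=\limsup_{R\to0}\ \sup_{r\leq\min(R^{1+\Phi(R)},R^*)}
\frac{\log\bigl(\ell(R)K(r)/K(R^*)\bigr)}{\log(R/r)}.
\end{equation}
\end{theorem}

\begin{corollary}\label{cor:upperbounds}
Let $a$ be doubling, $c=\liminf\Phi/\Psi$ and $w_0=\min(1,1/c)$. For a.e.
$E\in\mathcal{C}_a$,
\[
w_0+(1-w_0)\dim_LC_a\leq\udim_\Phi E\leq w_0+(1-w_0)\dim_AC_a.
\]
\end{corollary}

\begin{proof}
Put $w=\log\ell(R)/\log(R/r)$, so that $\log(R^*/r)=(1-w)\log(R/r)$. The quotient
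in \eqref{eq:upper} equals
\begin{equation}\label{eq:w}
w+\frac{\log(K(r)/K(R^*))}{\log(R/r)}.
\end{equation}
Suppose $\alpha\in[0,1]$ and $K(r)/K(\rho)\lesssim(\rho/r)^\alpha$ for small
$\rho$ and $r\leq\rho$. Then \eqref{eq:w} is at most $w+(1-w)\alpha+o(1)$. If the
reverse estimate holds, it is at least $w+(1-w)\alpha-o(1)$. By Lemma
\ref{lem:cantor} and \eqref{eq:K}, we can take $\alpha$ arbitrarily close to
$\dim_AC_a$ in the first case and to $\dim_LC_a$ in the second. The expression
$w+(1-w)\alpha$ is non-decreasing in $w$. For given $R$ the largest value of $w$
is $\min(1,\Psi(R)/\Phi(R))$, and this has upper limit $w_0$.
\end{proof}

\begin{corollary}\label{cor:upperstrict}
Let $a$ be level comparable. For a.e. $E\in\mathcal{C}_a$:

(i) $\udim_\Phi E=1$ if and only if $\liminf\Phi/\Psi\leq1$;

(ii) $\udim_\Phi E>\udim_\Phi C_a$ whenever $\Phi\lesssim\Psi$ near $0$.
\end{corollary}

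\begin{proof}
Part (i) follows from Corollary \ref{cor:upperbounds}, as $\dim_AC_a<1$.

For (ii), suppose $\Phi\leq b\Psi$ near $0$, where $b>0$, and let
$\alpha<\udim_\Phi C_a$. There are admissible pairs $(\rho,r)$, with $\rho$
arbitrarily small, such that
\begin{equation}\label{eq:pair}
K(r)/K(\rho)>(\rho/r)^\alpha.
\end{equation}
We may assume $\rho/r\leq\ell(\rho)^{3b}$. Indeed, if this fails, put
$\rho_0=\rho$ and $\rho_{i+1}=\rho_i/\ell(\rho_i)^b$, and let $m\geq1$ be maximal
with $\rho_m\geq r$. The pairs
\[
(\rho_0,\rho_1),\ \dots,\ (\rho_{m-2},\rho_{m-1}),\ (\rho_{m-1},r)
\]
are admissible and obey the required bound. Both sides of \eqref{eq:pair} are
products over these pairs, so one of the pairs satisfies \eqref{eq:pair}.

Choose $R$ with $R^*=\rho$. Since $r\leq\rho^{1+\Phi(\rho)}\leq R^{1+\Phi(R)}$,
the pair $(R,r)$ occurs in \eqref{eq:upper}, and it has
$w\geq1/(1+3b)-o(1)$. By \eqref{eq:w},
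$\udim_\Phi E\geq\alpha+(1-\alpha)/(1+3b)$. Let $\alpha$ increase to
$\udim_\Phi C_a$, which is less than $1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:upper}]
The upper bounds in \eqref{eq:sharp} are Lemma \ref{lem:thickupper} and the
trivial estimate $\uN_E(R,r)\leq2R/r$. For the lower bounds we find, for each
small $R$, one window that works for all $r$. Put
\[
L=\ell(R),\qquad\rho=R^*/9,\qquad H=\log K(\rho).
\]
By Lemma \ref{lem:seq}(i) and \eqref{eq:K}, $\beta L\leq H\leq2L$. We may assume
$H\geq1$.

Apply Lemma \ref{lem:spacing} with $n=\lceil K(\rho)\rceil$. It gives an interval
$I$ of length $H/(16K(\rho))$ containing none of $\omega_1,\dots,\omega_n$. Since
$\nu(\rho)\leq n$, every gap in $\Lambda(I)$ has length at most $\rho$. Thus, by
Lemma \ref{lem:conc},
\[
\mu(I)=\rho Z_\rho(I)\leq\rho(H/4+4H)\leq9L\rho=R.
\]
Hence $E(I)$ lies in a ball of radius $R$ centred in $E$, and \eqref{eq:EI} shows
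that $\uN_E(R,r)\geq Z_r(I)/4$.

Let $\sigma=\rho/\kappa^{13}$, and suppose first that $r\leq\sigma$. By Lemma
\ref{lem:seq}(i), $Q=K(r)/K(\rho)$ is at least $2^{13}$, so
$Q\geq512(1+\log Q)$. Lemma \ref{lem:conc} gives
\[
Z_r(I)\geq\frac{HQ}{64}-4H-4\log Q\geq\frac{HQ}{64}-4H(1+\log Q)
\geq\frac{HQ}{128}.
\]
Since $K(\rho)\leq9K(R^*)$, this proves $Z_r(I)\gtrsim LK(r)/K(R^*)$.

In particular $Z_\sigma(I)\gtrsim L$, and so
$\mu(I)\geq\sigma Z_\sigma(I)\gtrsim R$. Now suppose $\sigma\leq r\leq R$. As no
gap in $\Lambda(I)$ is longer than $\rho$,
\[
Z_r(I)\geq\frac{\mu(I)}{\max(r,\rho)}\gtrsim\frac Rr.
\]
If also $r\leq R^*$, then $R/r=LR^*/r\geq LK(r)/K(R^*)$ by \eqref{eq:K}. This
completes the proof of \eqref{eq:sharp}.

If $R^{1+\Phi(R)}\leq R^*$ for all small $R$, then \eqref{eq:upper} follows from
\eqref{eq:sharp} and \eqref{eq:lim}. Otherwise $(R,R^*)$ is admissible for
arbitrarily small $R$, and $\udim_\Phi E=1$ by \eqref{eq:sharp} and
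\eqref{eq:seq}. The quotient in \eqref{eq:upper} equals $1$ for these pairs and
never exceeds $1$, so \eqref{eq:upper} holds in this case too.
\end{proof}

\begin{remark}
Some hypothesis on $a$ is needed in Theorem \ref{thm:upper}. If $a_j=2^{-j}$,
Lemma \ref{lem:cover} gives $\uN_E(R,r)\lesssim1+\log(R/r)$, so every
$E\in\mathcal{C}_a$ has Assouad dimension $0$.
\end{remark}

\section{Almost sure lower dimensions}\label{sec:lower}

Throughout this section we write
\[
G(R)=\max\bigl(K(R),\nu(R)^2\bigr).
\]
Then $K\leq G\leq K^2$. If $a$ is level comparable, $G(R)\sim K(R)^2$ for small
$R$.

\subsection{Lower dimensions for ``small'' $\Phi$}

A thin part of $E$ appears between two large gaps whose variables $\omega_j$ are
unusually close.

\begin{lemma}\label{lem:thinupper}
For every $a$, a.e. $E\in\mathcal{C}_a$, all small $R$ and all $r\leq R$,
\[
\lN_E(R,r)\lesssim\ell(r)\Bigl(1+\frac{K(r)}{G(R)}\Bigr).
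\]
\end{lemma}

\begin{proof}
If $G(R)=K(R)$, use Lemma \ref{lem:cantor}. Otherwise let $n=\nu(R)$ and let $I$
be the shortest spacing of order $n$. On each side of $\Lambda(I)$ there is
either a gap longer than $R$ or an end of $[0,1]$. Hence
$B(x,R)\cap E\subseteq E(I)$ for $x\in E(I)$. By \eqref{eq:EI} and Lemmas
\ref{lem:conc} and \ref{lem:spacing},
\[
\lN_E(R,r)\leq1+Z_r(I)\leq1+\frac{8\log n}{n^2}K(r)+4\log K(r).
\]
It remains to note that $n^2=G(R)$ and $\log n\leq\log K(r)\leq\ell(r)$.
\end{proof}

\begin{theorem}\label{thm:lowersmall}
Let $a$ be any sequence and put $b=\ldim_BC_a$. For a.e. $E\in\mathcal{C}_a$ we
have $\ldim_\Phi E=0$ whenever $b=0$ or $\limsup\Phi<b$. If $a$ is level
comparable, then $b>0$ and it is enough that $\liminf\Phi<b$.
\end{theorem}

\begin{corollary}
For every $a$ and a.e. $E\in\mathcal{C}_a$, $\dim_{qL}E=0$.
\end{corollary}

\begin{proof}[Proof of Theorem \ref{thm:lowersmall}]
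By Lemma \ref{lem:cover}, $b=\liminf_{r\to0}\log K(r)/\ell(r)$, which is positive
if $a$ is doubling. If $b=0$, fix $R$ and let $r\to0$ in the inequality
$\lN_E(R,r)\leq2K(r)$ to see that $\ldim_\Phi E=0$.

Suppose $b>0$. Choose $\delta<\eta<b$ with $\delta>\limsup\Phi$, or with
$\delta>\liminf\Phi$ in the level comparable case. By Lemma \ref{lem:seq}(iii),
respectively (ii), there are arbitrarily small $R$ with
\[
\Phi(R)\leq\delta,\qquad K(R)\geq R^{-\eta},\qquad\nu(R)\geq K(R)/\ell(R)^2.
\]
For such $R$ and $r=R^{1+\delta}$ the pair $(R,r)$ is admissible, and
\[
K(r)\leq R^{-\delta}K(R)\leq R^{\eta-\delta}K(R)^2
\leq R^{\eta-\delta}\ell(R)^4\nu(R)^2\leq G(R)
\]
once $R$ is small. Lemma \ref{lem:thinupper} gives $\lN_E(R,r)\lesssim\ell(R)$,
whereas $R/r=R^{-\delta}$. Now apply \eqref{eq:seq}.
\end{proof}

\begin{remark}\label{rem:error}
Theorem \ref{thm:lowersmall} contradicts \cite[Theorem 5.5, Corollary 5.6]{GHM},
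so we give a direct check. Take the middle-third sequence, for which
$\dim_{qL}C_a=\log2/\log3$. The $2^n-1$ largest gaps have length at least
$3^{-n}$, and the others have total length $(2/3)^n$. The shortest spacing $I$ of
order $2^n-1$ has expected length $4^{-n}$, so $\mathbb{E}\mu(I)=6^{-n}$. By
Markov's inequality and the Borel--Cantelli lemma, almost surely for all large
$n$ the set $E$ has a piece of diameter at most $5^{-n}$ at distance at least
$3^{-n}$ from the rest of $E$. Thus $\dim_{qL}E=0$.

The argument in \cite{GHM} takes the number of later gaps in an interval of level
$n$ to be binomial with success probability $2^{-n}$. Given
$\omega_1,\dots,\omega_{2^n-1}$, the success probability is in fact the length of
the corresponding spacing, which can be of order $4^{-n}$.

That paper also describes an inductive procedure in which, at round $k$, the
gaps with indices in $[2^k,2^{k+1})$ are placed independently and uniformly among
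the $2^k$ existing intervals. This does not generate the uniform order: it puts
the first gap between the second and third with probability $1/2$, not $1/3$.
The conclusion fails for this procedure as well. One of the $2^n$ intervals of
level $n$, fixed in advance, receives no gap in the next $m=\lfloor n/4\rfloor$
rounds with probability
\[
q=\prod_{k=n}^{n+m-1}(1-2^{-k})^{2^k}\geq2^{-n/2},
\]
and two of them do so with probability at most $q^2$. By Chebyshev's inequality,
some interval receives none, except with probability at most $2^{-n/2}$. By
symmetry, the leftmost such interval has conditional expected length
$s_{n+m}=3^{-n-m}$. So almost surely its length is at most $n^23^{-n-m}$ for
large $n$, and again $\dim_{qL}E=0$.
\end{remark}

\subsection{Lower dimensions for ``large'' $\Phi$}

We now show that $E$ has no parts much thinner than those found above. Put
$R_*=R^*/9$.

\begin{lemma}\label{lem:thinlower}
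For every $a$, a.e. $E\in\mathcal{C}_a$, all small $R$ and all $r\leq R$,
\[
\lN_E(R,r)\gtrsim\frac1{\ell(r)^4}\Bigl(1+\frac{K(r)}{G(R_*)}\Bigr).
\]
\end{lemma}

\begin{proof}
Put $L=\ell(R)$, $\rho=R_*$, $n=\nu(\rho)$ and $h=1/(8L^3G(\rho))$. Since
$\log n\leq\log K(\rho)\leq2L$, Lemma \ref{lem:spacing} shows that every spacing
of order $n$ has length at least $h$. Partition each spacing into intervals with
lengths in $[h,2h]$. Any $x\in E$ lies in $\Lambda(I)$ for one of these intervals
$I$.

All gaps in $\Lambda(I)$ have length at most $\rho$, and $|I|K(\rho)\leq1$. By
Lemma \ref{lem:conc},
\[
\mu(I)=\rho Z_\rho(I)\leq\rho(4+8L)\leq9L\rho=R.
\]
Therefore $E(I)\subseteq B(x,R)$. Writing $N=N_r(B(x,R)\cap E)$, we get from
\eqref{eq:EI} and Lemma \ref{lem:conc} that
\[
N\geq\tfrac14Z_r(I)\geq\tfrac1{16}hK(r)-\ell(r).
\]
As $N\geq1$, it follows that $hK(r)\leq32\,\ell(r)N$. Since $L\leq\ell(r)$, the
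lemma is proved.
\end{proof}

\begin{theorem}\label{thm:lower}
For a.e. $E\in\mathcal{C}_a$ the following holds. If $\liminf\Phi>0$, and either
$a$ is level comparable or $\Phi$ has a limit in $(0,\infty]$, then
\begin{equation}\label{eq:lower}
\ldim_\Phi E=\liminf_{R\to0}\ \inf_{r\leq R^{1+\Phi(R)}}
\frac{\log^+\bigl(K(r)/G(R)\bigr)}{\log(R/r)}.
\end{equation}
If $a$ is level comparable, $G(R)$ may be replaced by $K(R)^2$.
\end{theorem}

\begin{corollary}\label{cor:lowerexplicit}
Let $a$ be level comparable, suppose that $C_a$ has box dimension $d$, and put
$p=\liminf\Phi$. For a.e. $E\in\mathcal{C}_a$, $\ldim_\Phi E=d\max(0,1-1/p)$.
\end{corollary}

\begin{proof}
If $p=0$, use Theorem \ref{thm:lowersmall}. Otherwise put $u=\log(R/r)/\ell(R)$,
so that $(R,r)$ is admissible exactly when $u\geq\Phi(R)$. Since
$\log K(r)=(d+o(1))\ell(r)$, the quotient in \eqref{eq:lower} is
$d\max(0,1-1/u)+o(1)$. The main term is non-decreasing in $u$.
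\end{proof}

If $a_j\sim j^{-1/d}$, then $a$ is doubling, $K(r)\sim r^{-d}$ and
$s_k-2s_{k+1}\geq a_{2^{k+1}}\gtrsim s_k$. So $a$ is level comparable and
$\dim_LC_a=\dim_AC_a=d$. Corollary \ref{cor:intro} therefore follows from
Corollaries \ref{cor:upperbounds} and \ref{cor:lowerexplicit}.

\begin{corollary}\label{cor:lowerstrict}
Let $a$ be level comparable. For a.e. $E\in\mathcal{C}_a$ we have
$\ldim_\Phi E=\ldim_\Phi C_a$ if $\Phi\to\infty$, and
$\ldim_\Phi E<\ldim_\Phi C_a$ if $\Phi$ is bounded near $0$.
\end{corollary}

\begin{proof}
If $\Phi\to\infty$, then $\log K(R)=o(\log(R/r))$ for admissible pairs. The first
claim follows from \eqref{eq:lower}, \eqref{eq:lim} and Lemma \ref{lem:cantor}.

Suppose $\Phi\leq M$ near $0$. As $\ldim_\Phi C_a>0$, Theorem
\ref{thm:lowersmall} lets us assume $\liminf\Phi>0$. Given
$\alpha>\ldim_\Phi C_a$, there are admissible pairs with $R$ arbitrarily small
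and $K(r)/K(R)<(R/r)^\alpha$. Subdividing as in the proof of Corollary
\ref{cor:upperstrict}, now with $\rho_{i+1}=\rho_i^{1+M}$, we may assume that
$r\geq R^{(1+M)^2}$. Then
$\log K(R)\geq\beta\ell(R)\geq\beta(1+M)^{-2}\log(R/r)$, and Theorem
\ref{thm:lower} gives
$\ldim_\Phi E\leq\max(0,\alpha-\beta(1+M)^{-2})$. Let $\alpha$ decrease to
$\ldim_\Phi C_a$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lower}]
Denote the right side of \eqref{eq:lower} by $D$, and let $D'$ be the same
expression with $G(R_*)$ in place of $G(R)$. Since $\liminf\Phi>0$, admissible
pairs with $R$ small have $\log(R/r)\sim\ell(r)$. Hence constants and powers of
$\ell(r)$ affect neither these expressions nor \eqref{eq:lim}. This justifies the
last sentence of the theorem. Together with Lemmas \ref{lem:thinupper} and
\ref{lem:thinlower}, it also gives
\[
D'\leq\ldim_\Phi E\leq D.
\]
We must show that $D'\geq D$.

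If $a$ is level comparable, then by \eqref{eq:K} and Lemma \ref{lem:seq}(ii),
\[
G(R_*)\leq K(R_*)^2\leq81\,\ell(R)^2K(R)^2\lesssim\ell(R)^2G(R),
\]
so $D'\geq D$. If $\Phi\to\infty$, then
$\log G(R_*)\leq2\ell(R_*)=o(\log(R/r))$, and again $D'\geq D$.

Finally, suppose $\Phi\to p\in(0,\infty)$. Given an admissible pair $(R,r)$, put
$r'=\min(r,R_*^{1+\Phi(R_*)})$, so that $(R_*,r')$ is admissible. Since
$\ell(R_*)/\ell(R)\to1$,
\[
0\leq\log(r/r')\leq(1+\Phi(R_*))\ell(R_*)-(1+\Phi(R))\ell(R)=o(\ell(R)).
\]
By \eqref{eq:K}, $\log K(r')=\log K(r)+o(\ell(R))$. Also,
$\log(R_*/r')=\log(R/r)+o(\ell(R))$, and $\log(R/r)\gtrsim\ell(R)$. Therefore
\[
\frac{\log^+(K(r)/G(R_*))}{\log(R/r)}
=\frac{\log^+(K(r')/G(R_*))}{\log(R_*/r')}+o(1)\geq D-o(1),
\]
where we used that the second quotient lies in $[0,1]$. Thus $D'\geq D$.
\end{proof}

\begin{remark}
The jumps on $[0,1]$ of a stable subordinator $X$ of index $d$, listed in
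decreasing order, are almost surely comparable to $j^{-1/d}$. Given their sizes,
they occur at independent uniform times. So Corollary \ref{cor:intro} also gives
the $\Phi$-dimensions of the closure of $\{X_t/X_1:0\leq t\leq1\}$.
\end{remark}

\begin{remark}
Two cases, both outside the level comparable setting of \cite{GHM}, are not
settled here. One is the upper dimension when $a$ is not doubling and
$\liminf\Phi/\Psi<\infty$. The other is the lower dimension when $a$ is not level
comparable and $\Phi$ has no limit.
\end{remark}

\begin{thebibliography}{99}

\bibitem{ACM} N. Angelini, C. Cabrelli and U. Molter. Same gaps, different sets:
a survey on complementary sets and their dimensions, \emph{arXiv}:2610.28960,
2026.

\bibitem{BRT} A. Banaji, A. Rutar and S. Troscheit. Interpolating with
generalized Assouad dimensions, \emph{arXiv}:2308.12975, 2023.

\bibitem{BT} A.S. Besicovitch and S.J. Taylor. On the complementary intervals of
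a linear closed set of zero Lebesgue measure, \emph{J. London Math. Soc.,}
\textbf{29}:449--459, 1954.

\bibitem{CDW} H. Chen, Y. Du and C. Wei. Quasi-lower dimension and
quasi-Lipschitz mapping, \emph{Fractals,} \textbf{25}(3), 2017.

\bibitem{Dev1} L. Devroye. Laws of the iterated logarithm for order statistics
of uniform spacings, \emph{Ann. Probab.,} \textbf{9}:860--867, 1981.

\bibitem{Dev2} L. Devroye. Upper and lower class sequences for minimal uniform
spacings, \emph{Z. Wahrsch. Verw. Gebiete,} \textbf{61}:237--254, 1982.

\bibitem{Fal} K. Falconer. Techniques in fractal geometry, \emph{Wiley,
Chichester,} 1997.

\bibitem{FY} J.M. Fraser and H. Yu. New dimension spectra: finer information on
scaling and homogeneity, \emph{Adv. Math.,} \textbf{329}:273--328, 2018.

\bibitem{FP} B.E. Fristedt and W.E. Pruitt. Uniform lower functions for
subordinators, \emph{Z. Wahrsch. Verw. Gebiete,} \textbf{24}:63--70, 1972.

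\bibitem{GHMA} I. Garc\'ia, K.E. Hare and F. Mendivil. Assouad dimensions of
complementary sets, \emph{Proc. Roy. Soc. Edinburgh Sect. A,}
\textbf{148}:517--540, 2018.

\bibitem{GHMPhi} I. Garc\'ia, K.E. Hare and F. Mendivil. Intermediate
Assouad-like dimensions, \emph{J. Fractal Geom.,} \textbf{8}:201--245, 2021.

\bibitem{GHM} I. Garc\'ia, K.E. Hare and F. Mendivil. Almost sure Assouad-like
dimensions of complementary sets, \emph{arXiv}:1903.07800, 2019. (All statements
and numbering cited refer to this version.)

\bibitem{Haw71} J. Hawkes. A lower Lipschitz condition for the stable
subordinator, \emph{Z. Wahrsch. Verw. Gebiete,} \textbf{17}:23--32, 1971.

\bibitem{Haw} J. Hawkes. Random re-orderings of intervals complementary to a
linear set, \emph{Quart. J. Math. Oxford,} \textbf{35}:165--172, 1984.

\bibitem{HT} X. Hu and S.J. Taylor. The multifractal structure of stable
occupation measure, \emph{Stochastic Process. Appl.,} \textbf{66}:283--299, 1997.

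\bibitem{LX} F. L\"u and L. Xi. Quasi-Assouad dimension of fractals,
\emph{J. Fractal Geom.,} \textbf{3}:187--215, 2016.

\bibitem{Tro} S. Troscheit. Assouad spectrum thresholds for some random
constructions, \emph{arXiv}:1906.02555, 2019.

\end{thebibliography}
\end{document}
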